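\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\tran}[2]{|#1\rangle\!\langle#2|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\zf}{\zeta_{\rm f}}
\newcommand{\tf}{t_{\rm f}}
\newcommand{\aout}{\alpha^{\rm out}}

\begin{document}
\title{Optimal macroscopic superposition states via a shortcut without counterdiabatic drives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shortcut to adiabaticity is constructed that brings a Duffing resonator to the ground state of a double well by a bounded modulation of its stiffness alone.
No counterdiabatic drive is used, any coherent fidelity below unity is reachable, and the cat state may be arbitrarily large.
For a weak dimensionless nonlinearity $g$, the protocol lasts a time of order $\ln(1/g)$, with a double-logarithmic overhead in the cat size, whereas a ramp needs $g^{-1/3}$.
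At fixed cat size it tolerates a heating rate of order $g^{1/2}$ instead of $g^{2/3}$, and we prove that no bounded waveform improves on either scaling.
For macroscopically separated wells we determine the limit of the best fidelity attainable under thermal noise, and show that the protocol attains it.
All results are analytical.
\end{abstract}

\maketitle

\section{Introduction}
Spatial superpositions of massive objects are a testing ground for quantum mechanics and for the collapse models that modify it~\cite{Bassi2013}.
The ground state of a double-well (DW) potential is an attractive example, because it is a stationary cat state.
Its preparation, however, relies on an anharmonicity that is extremely weak at the scale of the zero-point motion.
The gap therefore almost closes when a single well is deformed into two, and thermal noise destroys the coherence during the slow passage.

Aslani, Salari, and Abdi~\cite{Aslani2023} proposed to accelerate this passage by counterdiabatic (CD) driving~\cite{Berry2009}.
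With three auxiliary drives among the lowest even levels, they found numerically a fidelity of about $99.7\%$ for one shallow DW.
They also pointed out that deeper wells call for more drives.
It was left open whether the drives are needed, how large a cat can be made, and which fidelity the noise ultimately permits.

Other approaches address parts of this problem.
Scaling solutions give exact fast expansions~\cite{Chen2010} but do not split a wave packet, and fast-forward splitting requires a potential of adjustable shape~\cite{Masuda2010,Torrontegui2012}.
Expansion in an inverted potential is exponentially fast~\cite{RomeroIsart2017}, and an expanded state is sensitive enough to a weak anharmonicity to become a cubic- or quartic-phase state~\cite{RodaLlordes2024,Rosiek2024}.
Modulated squeezing can amplify an interaction more than it amplifies displacement noise~\cite{Tiwari2026}.
Closest to our aim, Grochowski and Romero-Isart~\cite{Grochowski2026} obtain cat states by expanding the packet once and then applying a numerically optimized force in a cubic potential, for several periods of the softened trap.
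Beauchard and Pozzoli~\cite{Beauchard2024} use dilations to prove approximate controllability in arbitrarily short times, with an unbounded stiffness and a second, generic control potential.
To our knowledge, no earlier work guarantees the preparation of an arbitrarily large DW cat in near-logarithmic time with one bounded control, or identifies the optimal fidelity.

Here we do both for the Hamiltonian of Ref.~\cite{Aslani2023}.
We borrow from the above works the scaling frame and the enhancement of nonlinearity by expansion.
The new element is to let the resonator expand and contract repeatedly, so that its quartic potential first creates a small cat and then serves as a sequence of lenses.
Each lens raises the cat size to the power $3/2$, while the aberrations remain summable.
Doubly exponential growth of the energy is known for circuits of polynomial phase gates~\cite{Rudolph2025}; in our case the state also remains a cat of high fidelity.

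Section~\ref{sec:theory} presents the model and the protocol, and Sec.~\ref{sec:results} its performance.
Section~\ref{sec:opt} gives the limits obeyed by every waveform, and Sec.~\ref{sec:end} concludes.
The proofs are in the appendices.

\section{Theory}
\label{sec:theory}

\subsection{Model}
Consider a mode of mass $m$, frequency $\omega$, and Duffing constant $\beta$.
With time in units of $1/\omega$ and length in units of $\sqrt{\hbar/m\omega}$, the Hamiltonian of Ref.~\cite{Aslani2023} is
\begin{equation}
H(t)=\frac{p^2}{2}-\frac{\zeta(t)}{2}x^2+\frac g4x^4,\qquad g=\frac{\hbar\beta}{m^2\omega^3}.
\label{eq:H}
\end{equation}
We take $0<g\le1/2$. The macroscopic limit is $g\to0$.
A \textit{waveform} is a piecewise smooth function $\zeta$ on $[0,\tf]$ with $|\zeta|\le1$, so the applied curvature never exceeds that of the bare trap in magnitude.
The state obeys
\begin{equation}
\dot\rho=\mathcal L\rho=-i[H,\rho]-\Gamma[x,[x,\rho]],\qquad \Gamma=\frac{k_{\rm B}T}{\hbar\omega Q},
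\label{eq:master}
\end{equation}
where $T$ is the temperature and $Q$ the quality factor.
This dissipator is the leading term, for $k_{\rm B}T\gg\hbar\omega$, of the one in Ref.~\cite{Aslani2023}.
All our statements refer to Eq.~\eqref{eq:master}.

The initial state is the ground state at $\zeta=-1$.
The target $\psi_{\rm f}$ is the ground state at $\zeta=\zf\in(0,1/2]$, and the fidelity is $F=\langle\psi_{\rm f}|\rho(\tf)|\psi_{\rm f}\rangle^{1/2}$.
We define $L=\ln(1/g)$ and
\begin{equation}
\ell=g^{-1/6},\quad x_0=\sqrt{\zf/g},\quad A=(2\zf)^{1/4}x_0 .
\end{equation}
Here $\ell$ is the width of the ground state at the buckling point, and the minima lie at $\pm x_0$.
The \textit{cat size} $A$ measures their separation in units of the width of one lobe.
Note that $A\le x_0$ and $gA^2\le1/2$.

Below, $c$ and $C$ are positive absolute constants.
We write $u\lesssim v$ for $u\le Cv$, and $u\asymp v$ if also $v\lesssim u$.

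\subsection{Scaling frame}
Let $q(t)>0$ be continuously differentiable and piecewise smooth, and substitute
\begin{equation}
\psi(x,t)=q^{-1/2}e^{i\dot qx^2/2q}\,\Psi(X,t),\qquad X=x/q.
\end{equation}
The kinetic energy becomes $P^2/2q^2$, with $P=-i\partial_X$, and the potential acquires the term $q\ddot qX^2/2$.
For any function $\mu(t)$, the choice
\begin{equation}
\zeta(t)=\frac{\ddot q}{q}+g\mu q^2
\label{eq:zeta}
\end{equation}
therefore gives, exactly and up to a scalar,
\begin{equation}
H'=\frac{P^2}{2q^2}+\frac{gq^4}{4}\,(X^2-\mu)^2 .
\label{eq:Hs}
\end{equation}
A dip of $q$ switches on the kinetic term, and a peak switches on the DW potential.

We assemble $q$ from \textit{moves}.
The move from $b$ down to $a<b$ is
\begin{equation}
q(t)=b\,\mathrm{dn}(t/\sqrt2,k),\qquad k^2=1-a^2/b^2,
\label{eq:move}
\end{equation}
over half a period of the Jacobi function.
The upward move is its time reverse.
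A move begins and ends with $\dot q=0$, lasts a time $\lesssim1+\ln(b/a)$, and has
\begin{equation}
\frac{\ddot q}{q}=\frac12\Big(1+\frac{a^2}{b^2}-\frac{2q^2}{b^2}\Big)\in\Big[-\frac12,\frac12\Big].
\label{eq:acc}
\end{equation}

\subsection{Protocol and dynamics}
\label{sec:protocol}
The waveform is given by Eq.~\eqref{eq:zeta} in three steps.
The parameters $\mu_0$, $d$, and $N$ below are bounded in terms of the tolerated error only.

(i) \textit{Expansion.}
Make one move from $\mu_0^{1/4}$ up to $d$, with $\mu=-\mu_0/gq^6$.
This is a frictionless expansion of the type of Ref.~\cite{Chen2010}.

(ii) \textit{Seeding.}
Make $N$ round trips between $d$ and a peak $b\asymp(gd^2)^{-1/4}$, fixed by requiring $\int q^{-2}dt=\int gq^4dt$ over a move.
Meanwhile, sweep $\mu$ from $-\mu_0$ to a value $\lambda>0$, linearly in $\tau=\int gq^4dt$.
Finish with a move from $d$ to $\ell$ at $\mu=\lambda$.
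The two terms of Eq.~\eqref{eq:Hs} act alternately with equal weights, so $\Psi$ undergoes a digitized adiabatic passage.
The outcome is the DW ground state at $\zeta=\lambda g^{2/3}$.
For a small cat this completes the protocol.

(iii) \textit{Amplification.}
Reset the frame so that $\mu=1$ and the lobes sit at $X=\pm1$.
With $y=X-1$, the potential near one lobe is $gq^4(y^2+y^3+y^4/4)$.
A peak of height $b$ thus acts as a lens of power $\kappa\asymp gb^4$, and a dip to $d$ as a free flight of length $\asymp d^{-2}$.
The pair focuses a lobe of width $\sigma$ to a width of about $1/\kappa\sigma$, with a cubic aberration of about $\kappa\sigma^3$.
We choose $\kappa\asymp\sigma^{-5/2}$, which maps $\sigma$ to $\sigma^{3/2}$ at the cost of an error $\sigma^{1/2}$.
Since the cat size is $1/\sigma$, of order $\ln\ln A$ repetitions reach the target.
Appendix~\ref{app:amp} makes this picture rigorous and fixes each peak by one scalar equation.

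\subsection{Setup}
In the graphene device of Ref.~\cite{Aslani2023}, the protocol uses only the electrodes that form the DW.
They must supply up to twice the softening needed for buckling, modulated on the time scale $1/\omega$.
The cavity is needed only for cooling and readout.

The stated dimensions and density of that membrane give $m=1.9\times10^{-18}$~kg (the exponent is printed there as $-12$).
With $\omega/2\pi=2$~MHz and $\beta=3.3\times10^{13}$~J/m$^4$, one finds $g\approx5\times10^{-7}$.
The target studied there, $\zf=3\times10^{-4}$, has $A\approx4$, while $\zf=1/2$ corresponds to $A\approx10^3$.

\section{Results}
\label{sec:results}

\subsection{Adiabatic preparation}
For reference, hold $q=\ell$, so that $\zeta=\mu g^{2/3}$.
In terms of $\tau=g^{1/3}t$, Eq.~\eqref{eq:master} becomes
\begin{equation}
\partial_\tau\rho=-i[h_\mu,\rho]-\Gamma g^{-2/3}[X,[X,\rho]],
\label{eq:ramp}
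\end{equation}
with $h_\mu=P^2/2+(X^2-\mu)^2/4$.
Any fixed profile $\mu(\tau)$, whether adiabatic or optimized, therefore lasts a time proportional to $g^{-1/3}$.
Its thermal error is governed by $\Gamma g^{-2/3}$.

\subsection{Shortcut to adiabaticity}
\textit{Result 1.}
For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property.
For all $g,\zf\in(0,1/2]$ there is a waveform such that, for all $\Gamma\ge0$,
\begin{align}
\tf&\le\big[C_\epsilon+C\ln\ln(A+3)\big]L,\label{eq:R1t}\\
1-F^2&\le\epsilon+\Gamma\Big[\frac{C_\epsilon+CA^{5/6}}{\sqrt g}+Cx_0^2\Big].\label{eq:R1F}
\end{align}
For $g$ below a threshold that depends only on $\epsilon$, it is the waveform of Sec.~\ref{sec:protocol}.

The proof is given in Appendices~\ref{app:tools}--\ref{app:amp}.
It involves neither a rotating-wave approximation nor a truncation of the Hilbert space.
The number of auxiliary drives is zero for every depth and every accuracy.
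Even at fixed $\zf$, where $A\propto g^{-1/2}$ diverges, the duration is only $O(L\ln L)$.

The gain against noise has a simple origin.
A peak of height $b$ supplies a nonlinear phase $gb^4$ and a decoherence $\Gamma b^2$.
A phase of order one thus costs only $\Gamma g^{-1/2}$.

\subsection{Imperfections}
Add to Eq.~\eqref{eq:H} a stray force, a stiffness error, or a cubic asymmetry, that is, a term $\delta_n(t)x^n$ with $n=1,2,3$.
By Eqs.~\eqref{eq:duhamel} and \eqref{eq:tails} below, a move with peak $b$ contributes an additional error of order $b^n\max|\delta_n|$.
At fixed $A$ and $\epsilon$, the bound \eqref{eq:R1F} therefore grows by $O(g^{-n/4}\max|\delta_n|)$.
In Eq.~\eqref{eq:ramp} the same term has the strength $g^{-(n+2)/6}\delta_n$.
Hence the shortcut scales better for all three perturbations, see Table~\ref{tab}.

If the initial state is thermal with ground-state population $P_0$, linearity shows that $F^2$ is at least $P_0$ times its value for perfect cooling.
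No waveform exceeds $F^2=P_0$, because the evolution is unital and cannot increase the largest eigenvalue of $\rho$.

\begin{table}[t]
\caption{Duration and tolerated perturbations as $g\to0$, at fixed cat size and fixed high fidelity. The last column is Result~2.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Ramp & Shortcut & Limit\\ \hline
Duration & $g^{-1/3}$ & $\ln(1/g)$ & $\ln(1/g)$\\
Heating rate $\Gamma$ & $g^{2/3}$ & $g^{1/2}$ & $g^{1/2}$\\
Stray force $\delta_1$ & $g^{1/2}$ & $g^{1/4}$ & \\
Stiffness error $\delta_2$ & $g^{2/3}$ & $g^{1/2}$ & \\
Asymmetry $\delta_3$ & $g^{5/6}$ & $g^{3/4}$ & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Optimality}
\label{sec:opt}
The following limits hold for waveforms of any shape and duration, including numerically optimized ones.

\textit{Result 2.}
There is a $g_0>0$ such that, for $g\le g_0$ and all $\zf\in(0,1/2]$, every waveform obeys
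\begin{equation}
1-F^2\ge c\min\{1,\Gamma/\sqrt g\}.
\label{eq:R2F}
\end{equation}
If $\Gamma\le1$ and $F\ge1/2$, it also obeys
\begin{equation}
\tf\ge\ln\max\{\ell,x_0\}-C\ \ge\ L/6-C .
\label{eq:R2t}
\end{equation}

This is proved in Appendix~\ref{app:lower}.
Together with Result~1, it shows that for a cat of fixed size, $F\to1$ is achievable as $g\to0$ \textit{if and only if} $\Gamma/\sqrt g\to0$.
The duration \eqref{eq:R1t} is then optimal up to a factor independent of $g$.
For growing cats it is optimal up to the factor $\ln\ln A$.

When the wells are macroscopically separated, the optimum can be found exactly.
Consider the classical motion of a lobe, $q=x_0u$, backward from the end of the protocol:
\begin{equation}
\ddot u=\zeta u-\zf u^3,\qquad u(0)=1,\quad\dot u(0)=0 .
\label{eq:u}
\end{equation}
Let $J(t_{\rm w})$ be the infimum of $\int_0^{t_{\rm w}}u^2dt$ over all waveforms.
It increases with $t_{\rm w}$, and we call its limit $J$.

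\textit{Result 3.}
Fix $\zf\in(0,1/2]$ and let $g\to0$ with $\Gamma x_0^2\to\gamma<\infty$. Then
\begin{equation}
\sup_{\rm waveforms}F^2\ \longrightarrow\ \frac{1+e^{-4\gamma J}}{2},
\label{eq:R3}
\end{equation}
where
\begin{equation}
\frac{\pi}{4\sqrt{1+3\zf}}\le J\le1 .
\label{eq:J}
\end{equation}
The protocol of Sec.~\ref{sec:protocol}, with its last move replaced by a suitable $g$-independent segment, comes arbitrarily close to this value in a time $O(L\ln L)$.

The proof is in Appendix~\ref{app:sharp}.
The exponential is the familiar dephasing of two separated paths~\cite{Zurek2003}.
The content of Eq.~\eqref{eq:R3} is that this loss, incurred during the final approach to the minima, is unavoidable, and that all other losses can be made to vanish.
In physical units, with minima at $\pm z_0$,
\begin{equation}
\gamma=\frac{mk_{\rm B}Tz_0^2}{\hbar^2Q}.
\end{equation}
The frequency and the nonlinearity enter only through $J$, which lies between $0.78$ and $1$ for $\zf\le10^{-3}$.

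\section{Summary and conclusion}
\label{sec:end}
We have shown that a bounded modulation of the stiffness suffices to prepare DW cat states of any size and any coherent fidelity, in nearly logarithmic time.
At fixed size, the duration and the tolerated heating rate scale optimally.
At fixed depth, the fidelity itself is asymptotically optimal.

These gains are asymptotic in $g$.
We have not evaluated $C_\epsilon$ or simulated the protocol, and we do not claim to match the $0.1~\mu$s driven stage of Ref.~\cite{Aslani2023} at its particular parameters.
Results~2 and 3 concern control of the stiffness, and additional drives can evade them.
Friction, other mechanical modes, and white noise in the stiffness are outside the model.
It remains open whether the factor $\ln\ln A$ is necessary, and what the optimal thermal error is between the regimes of fixed size and fixed depth.

\appendix

\section{Basic estimates}
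\label{app:tools}

\textit{Moves.}
A move can be written as $q^2=a^2\cos^2\varphi+b^2\sin^2\varphi$, with $0\le\varphi\le\pi/2$ and $dt=\sqrt2\,b\,|d\varphi|/q$.
Since $q\ge\max\{a,b\sin\varphi\}$, its duration is $\lesssim1+\ln(b/a)$, and the set $\{q\le r\}$ has $\varphi$-measure at most $\pi r/2b$.
Moreover, the map $q\mapsto ab/q$ reverses the move, by the half-period identity of $\mathrm{dn}$.
For $n\ge1$ it follows that
\begin{equation}
\int_{q\le r}q^ndt\le\frac{\pi r^n}{\sqrt2},\qquad
\int_{q\ge r}q^{-n}dt\le\frac{\pi r^{-n}}{\sqrt2}.
\label{eq:tails}
\end{equation}
The inequality $q\ge b\sin\varphi$ also gives lower bounds, so that $\int q^4dt\asymp b^4$ and $\int q^{-2}dt\asymp a^{-2}$ over a whole move.

\textit{Propagation of errors.}
Equation~\eqref{eq:master} contracts the trace norm.
By Duhamel's formula, any Hermitian trial operator $\tilde\rho(t)$ satisfies
\begin{equation}
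\norm{\rho-\tilde\rho}_1\Big|_{t}\le\norm{\rho-\tilde\rho}_1\Big|_{0}+\int_0^t\norm{\dot{\tilde\rho}-\mathcal L\tilde\rho}_1\,dt' .
\label{eq:duhamel}
\end{equation}
For $\tilde\rho=\tran\psi\psi$ with $\norm\psi\le2$, the integrand is at most $4\norm r+8\Gamma\norm{x^2\psi}$.
Here $r=(i\partial_t-H)\psi$ is the residual, and a real scalar may be added to $H$.
We call $\int\norm r\,dt$ the \textit{coherent error} and $\int\norm{x^2\psi}\,dt$ the \textit{exposure}.
Both involve the trial state only, and the errors of successive steps add.

\textit{Ground states.}
The ground state $\phi_\mu$ of $h_\mu$ is nondegenerate, even, and positive.
Let $e_\mu$ be its energy, and let $\chi_\mu\perp\phi_\mu$ solve $(h_\mu-e_\mu)\chi_\mu=\partial_\mu\phi_\mu$.
As usual for a confining polynomial potential, $\phi_\mu$ and $\chi_\mu$ are Schwartz functions that depend smoothly on $\mu$.
In the semiclassical limit, the low-lying eigenvalues of a potential with nondegenerate minima are asymptotically those of its harmonic wells~\cite{Simon1983}.
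The variational principle in the even sector then gives two limits in norm.
As $\mu\to-\infty$, $\phi_\mu$ approaches the normalized Gaussian $\propto e^{-\sqrt{|\mu|}X^2/2}$.
As $\mu\to+\infty$, it approaches the normalized sum of the harmonic ground states of the two wells.
The target is $\phi_\lambda$ with $X=x/\ell$ and $\lambda=\zf g^{-2/3}=(A^4/2)^{1/3}$, so the error of the two-lobe approximation depends only on $A$.

\textit{Wave packets.}
For any waveform, let
\begin{equation}
\ddot q=\zeta q-gq^3,\quad \ddot w=(\zeta-3gq^2)w,\quad \mathrm{Im}(w^*\dot w)=1 .
\label{eq:qw}
\end{equation}
With a suitable phase $\theta(t)$, the normalized packet
\begin{equation}
\psi_+=\frac{e^{i\theta}}{\pi^{1/4}w^{1/2}}\exp\Big[\frac{i\dot w}{2w}(x-q)^2+i\dot q(x-q)\Big]
\end{equation}
solves the Schr\"odinger equation with the potential expanded to second order about $q$~\cite{Heller1975,Hagedorn1980}.
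Its variance is $|w|^2/2$.
The omitted potential is $gq(x-q)^3+g(x-q)^4/4$, and hence
\begin{equation}
\norm r\lesssim g\big(|q||w|^3+|w|^4\big).
\label{eq:res}
\end{equation}
The same holds for the mirror image $\psi_-$ and for $(\psi_+\pm\psi_-)/\sqrt2$.

\section{Expansion and seeding}
\label{app:seed}
Fix $\epsilon$ and $\lambda_*$.
We show that, for small $g$, steps (i) and (ii) reach $\phi_\lambda$ within an error $\epsilon$, uniformly for $0<\lambda\le\lambda_*$.

In step (i), Eq.~\eqref{eq:Hs} equals $(P^2+\mu_0X^2)/2q^2+gq^4X^4/4$ up to a scalar.
We use the constant trial state $\Psi\propto e^{-\sqrt{\mu_0}X^2/2}$, whose coherent error is $O(gd^4)$ for $\mu_0\ge1$.
At $q=\mu_0^{1/4}$ it is the harmonic vacuum.
The true initial state has energy at most $1/2+3g/16$, hence at most $3g/16$ phonons, and lies within $O(\sqrt g)$ of that vacuum.

The control is $\zeta=\ddot q/q-\mu_0/q^4$, and we take $d\ge2\mu_0^{1/4}$.
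If $q^2\le d^2/2$, then $\ddot q\ge0$ and $\mu_0/q^4\le1$.
Otherwise $\mu_0/q^4\le1/4$.
In both cases Eq.~\eqref{eq:acc} gives $|\zeta|\le1$.

In step (ii), the peak $b\asymp(gd^2)^{-1/4}$ exists by the estimates for moves and the intermediate value theorem.
Since $gb^2\to0$ and $g\ell^2\to0$, we have $|\zeta|\le1$ for small $g$.
Each round trip advances $\tau$ by some $h\asymp d^{-2}$.
The function
\begin{equation}
\Delta(t)=\int_0^t(q^{-2}-gq^4)\,dt'
\end{equation}
vanishes after every move and obeys $|\Delta|\le h$.
We take $N=\lceil\Theta/h\rceil$ with $\Theta\ge1\ge h$, so that the constant $\mu'=d\mu/d\tau$ is at most $(\mu_0+\lambda_*)/\Theta$.

Put $K=P^2/2$ and $V=(X^2-\mu)^2/4-e_\mu$.
The function $\Phi(\tau)=\phi_\mu+i\mu'\chi_\mu$ satisfies
\begin{equation}
i\partial_\tau\Phi-(K+V)\Phi=-\mu'^2\partial_\mu\chi_\mu .
\label{eq:adiab}
\end{equation}
Our trial state is $\Psi=(1-i\Delta K)\Phi$.
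In its residual for $H'=q^{-2}K+gq^4V$, the term $\dot\Delta K\Phi$ cancels the mismatch of the two coefficients, leaving
\begin{align}
r={}&-gq^4\mu'^2\partial_\mu\chi_\mu\nonumber\\
&+\Delta\big[gq^4K\partial_\tau\Phi+i(q^{-2}K+gq^4V)K\Phi\big].
\end{align}
Both $q^{-2}$ and $gq^4$ integrate to $Nh\le2\Theta$.
The coherent error, including the differences $\Phi-\phi_\mu$ at the two ends, is thus at most $C'(\Theta^{-1}+h\Theta)$, where $C'$ depends only on $\mu_0$ and $\lambda_*$.
On the last move we use $\Psi=\phi_\lambda$.
Its residual $(q^{-2}-gq^4)K\phi_\lambda$ contributes $O(d^{-2}+g^{1/3})$.

Now choose $\mu_0$ so large that $\phi_{-\mu_0}$ is close to the Gaussian of step (i).
Then choose $\Theta$ large, then $d$ large, and finally $g$ small.
The total error falls below $\epsilon$, with $N$ bounded independently of $g$.
Each move lasts $O(L)$, and by Eq.~\eqref{eq:tails} its exposure is $O(b^2)=O(g^{-1/2})$.

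\section{Amplification}
\label{app:amp}
The Hamiltonian and the ground states are real.
We may therefore design a trial state that runs from the target to a small cat, and then reverse time and conjugate it.
This preserves the coherent error and the exposure.

With $\mu=1$, Eq.~\eqref{eq:zeta} is the first of Eqs.~\eqref{eq:qw}.
We use the trial state $(\psi_++\psi_-)/\sqrt2$ and the variables $\eta=w/q$ and $\alpha=q\dot w-\dot qw$, which obey
\begin{equation}
\dot\eta=\alpha/q^2,\qquad\dot\alpha=-2gq^4\eta,\qquad\mathrm{Im}(\eta^*\alpha)=1 .
\label{eq:lens}
\end{equation}
In particular $|\eta||\alpha|\ge1$, with equality when $\mathrm{Re}(\alpha/\eta)=0$.
While $|\eta|\le1$, Eq.~\eqref{eq:res} gives $\norm r\lesssim gq^4|\eta|^3$, and the exposure is $\lesssim\int q^2dt$.
The two-lobe approximation of a ground state of size $A$ corresponds to
\begin{equation}
\dot q=0,\qquad 2gq^6=A^4,\qquad\alpha/\eta=iA^2 .
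\label{eq:match}
\end{equation}

\subsection{A move as a lens and a free flight}
Consider a downward move from $b$ to $a$ with $gb^2\le\vartheta$, where $\vartheta\le1/2$ is a small absolute constant.
Let $(\eta_*,\alpha_*)$ be the real solution of the differential equations \eqref{eq:lens} that starts at $(0,1)$.
As long as $\alpha_*>0$, Eq.~\eqref{eq:tails} gives $0\le\eta_*\lesssim q^{-2}$, and so $1-\alpha_*=\int2gq^4\eta_*dt\lesssim gb^2$.
We fix $\vartheta$ so that $1/2\le\alpha_*\le1$ throughout.

With $\kappa(t)=\int_0^t2gq^4\alpha_*^{-2}dt'$, the constancy of the Wronskian yields the general solution
\begin{align}
\alpha(t)&=\alpha_*(t)\big[\alpha(0)-\kappa(t)\eta(0)\big],\nonumber\\
\eta(t)&=\eta(0)/\alpha_*(t)+\eta_*(t)\big[\alpha(0)-\kappa(t)\eta(0)\big].
\label{eq:general}
\end{align}
Denote final values by a bar, and put $\aout=\alpha(0)-\bar\kappa\eta(0)$.
The move ends at
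\begin{equation}
\eta=\eta(0)/\bar\alpha_*+\bar\eta_*\aout,\qquad\alpha=\bar\alpha_*\aout,
\label{eq:end}
\end{equation}
where $\bar\kappa\asymp gb^4$ and $\bar\eta_*\asymp a^{-2}$.
Since $\bar\kappa-\kappa(t)\lesssim gq^4$, Eq.~\eqref{eq:general} implies $|\eta(t)|\lesssim|\eta(0)|+|\aout|/q^2$.
When $|\eta|\le1$, the coherent error of the move is therefore
\begin{equation}
\lesssim gb^4|\eta(0)|^3+g|\aout|^3/a^2 .
\label{eq:moveerr}
\end{equation}
Upward moves follow from the symmetry $(t,\alpha)\to(-t,-\alpha)$.

Now let $q$ pass through peaks and dips $b_0,d_0,b_1,d_1,\dots$.
Let $\eta_j$ and $\aout_j$ refer to the downward move that leaves $b_j$, and put $\sigma_j=|\eta_j|$.
Composing Eq.~\eqref{eq:end} with its time reverse gives the exact recursion
\begin{align}
\eta_{j+1}&=M_j\eta_j+D_j\aout_j,\nonumber\\
\aout_{j+1}&=\aout_j/M_j-\kappa_{j+1}\eta_{j+1}.
\label{eq:rec}
\end{align}
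If primes label the upward move from $d_j$ to $b_{j+1}$, then $M_j=\bar\alpha_*'/\bar\alpha_*\in[1/2,2]$ and $D_j=\bar\alpha_*'\bar\eta_*+\bar\alpha_*\bar\eta_*'\asymp d_j^{-2}$.
The power $\kappa_{j+1}\asymp gb_{j+1}^4$ is the sum of $\bar\kappa$ over the two moves adjacent to $b_{j+1}$.

\subsection{Choice of the peaks and dips}
Start at the target, with $q=x_0$ and $(\eta,\alpha)=(1/A,iA)$.
Make one move down to $b_0=sx_0$, where $s=\sqrt\vartheta$.
On it $gq^2\le1/2$, so $|\zeta|\le1$.
The equations for $(A\eta,\alpha/A)$ have coefficients $A^2/q^2\le s^{-2}$ and $2gq^4/A^2\le1$, and the duration is bounded.
At its end, therefore,
\begin{equation}
\dot q=0,\quad gb_0^2\le\vartheta,\quad|\eta|\lesssim1/A,\quad|\alpha|\lesssim A,
\label{eq:entry}
\end{equation}
and its coherent error is $\lesssim gx_0^4/A^3\lesssim1/A$.
Using $gb_0^4\lesssim A^2$ and $\sigma_0|\aout_0|\ge1$, we obtain $\sigma_0\asymp1/A$ and $|\aout_0|\asymp1/\sigma_0$.

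Fix a small $\sigma_*$, and let $A$ exceed a constant $A_*$ so large that $\sigma_0<\sigma_*$.
We set
\begin{equation}
d_j=\sigma_j^{-5/6}.
\end{equation}
Then $d_0<b_0$ for large $A_*$, because $x_0\ge A$.
Suppose that $\sigma_j\ge\sigma_0$ is small and that $|\aout_j|\asymp1/\sigma_j$.
Since $|\eta_j/\aout_j|\le\sigma_j^2$ is much smaller than $D_j\asymp\sigma_j^{5/3}$, Eq.~\eqref{eq:rec} gives
\begin{equation}
\sigma_{j+1}\asymp\sigma_j^{2/3},\qquad
\mathrm{Re}\frac{\aout_j}{M_j\eta_{j+1}}\asymp d_j^2 .
\end{equation}
Hence $\mathrm{Re}(\aout_{j+1}/\eta_{j+1})$ is positive at $gb_{j+1}^4=cd_j^2$ and negative at $gb_{j+1}^4=Cd_j^2$, for suitable $c$ and $C$.

This whole range is admissible.
Indeed, $g\sigma_j^{-2}\lesssim gA^2\le1/2$ gives $gd_j^2\lesssim\sigma_j^{1/3}$, so that $gb_{j+1}^2\le\vartheta$ and $b_{j+1}>d_j>d_{j+1}$.
In particular $|\zeta|\le1$.
All quantities, including $d_{j+1}$, depend continuously on $b_{j+1}$.
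We can thus choose $b_{j+1}\asymp(d_j^2/g)^{1/4}$ such that
\begin{equation}
\mathrm{Re}(\aout_{j+1}/\eta_{j+1})=0 .
\end{equation}
Then $|\aout_{j+1}|=1/\sigma_{j+1}$ exactly, so the induction continues and the constants do not accumulate.

Let $n-1$ be the first index with $\sigma_{n-1}\ge\sigma_*$.
Then $\sigma_{n-1}\lesssim\sigma_*^{2/3}$ and $\sigma_*\le\sigma_n\lesssim\sigma_*^{4/9}$, so all widths are small.
The peak $b_n$ is the last one.
We tune it in the same way, but end its downward move at $d_n=(2g\sigma_n^4)^{-1/6}$.
This is allowed for small $g$, because $b_n\gtrsim g^{-1/4}$.
At fixed $\sigma_*$ and $g\to0$ we have $gb_n^2\to0$ and $d_n\to\infty$, so $\bar\alpha_*\to1$ and $\bar\eta_*\to0$ in Eq.~\eqref{eq:end}.
Up to a vanishing error, the final state thus satisfies Eq.~\eqref{eq:match} with the size $1/\sigma_n\le1/\sigma_*$.

\subsection{Proof of Result 1}
By Eq.~\eqref{eq:moveerr}, the moves adjacent to $b_{j+1}$ and to $d_j$ contribute coherent errors of order
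\begin{equation}
d_j^2\sigma_{j+1}^3\asymp\sigma_j^{1/3}\quad\text{and}\quad g\sigma_j^{-3}d_j^{-2}\lesssim\sigma_j^{2/3}.
\end{equation}
The remaining terms, from $b_0$ and $d_n$, are $\lesssim1/A$ and $o(1)$.
The $\sigma_j$ grow at least geometrically, so the sum is $\lesssim\sigma_*^{2/9}+o(1)$.
The errors of the two-lobe approximation at both ends also vanish with $\sigma_*$.

Since $\ln(1/\sigma_{j+1})\le\frac34\ln(1/\sigma_j)$, we have $n\lesssim\ln\ln A$.
All moves lie in $1\le q\le g^{-1/2}$ and last $\lesssim L$.
The exposure is
\begin{equation}
\lesssim x_0^2+\sum_{j\ge1}b_j^2\lesssim x_0^2+d_0g^{-1/2}\lesssim x_0^2+A^{5/6}g^{-1/2}.
\label{eq:expo}
\end{equation}

Given $\epsilon$, choose $\sigma_*$, then $A_*$, and then $\lambda_*$ large enough to cover all sizes up to $\max\{A_*,1/\sigma_*\}$.
For $A\le A_*$ use Appendix~\ref{app:seed} alone.
For $A>A_*$ use it to prepare the cat of size $1/\sigma_n$, and continue with the reversed sequence above.
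Equation~\eqref{eq:duhamel} then proves Result~1 for $g$ below some $g_\epsilon$.

For $g\ge g_\epsilon$, the parameters $(g,\zeta)$ range over a compact set.
A slow linear ramp of $\zeta$, with a trial state constructed as in Eq.~\eqref{eq:adiab}, then has a duration and an exposure bounded in terms of $\epsilon$.
These are absorbed in $C_\epsilon$.

\section{Limits on noise and speed}
\label{app:lower}
The overlap of $\phi_\lambda$ with a centered pure Gaussian is at most some $F_{\rm G}<1$, uniformly in $\lambda\ge0$.
To see this, note that real Gaussians suffice, since $\phi_\lambda>0$.
For each $\lambda$ the best width exists and gives an overlap below one, because $\phi_\lambda$ is not Gaussian.
This best overlap is continuous in $\lambda$.
It tends to zero as $\lambda\to\infty$, because the lobes narrow and recede while a centered Gaussian density is at most $1/2|X|$.

Given a waveform, take the packet $\psi_+$ with $q=0$, $w(0)=1$, and $\dot w(0)=i$, and call its projector $\rho_{\rm G}$.
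Let $v=|w|^2/2$ be its variance and $S(t)=\int_0^tv\,dt'$.
On a unit interval, the Sobolev inequality gives $\sup|w|^2\lesssim\int(|w|^2+|\ddot w|^2)dt$.
Since $|\ddot w|\le|w|$, and $w$ is bounded for $t\le1$, it follows that $v\lesssim1+S$.
Equations~\eqref{eq:duhamel} and \eqref{eq:res} then yield
\begin{equation}
\norm{\rho-\rho_{\rm G}}_1\lesssim\sqrt g+gS(1+S)+\Gamma S .
\end{equation}
Put $S_*=c_0\min\{g^{-1/2},\Gamma^{-1}\}$.
For small absolute $c_0$ and $g_0$, this distance is at most $\min\{1/4,(1-F_{\rm G}^2)/2\}$ whenever $S\le S_*$.
If $S(\tf)\le S_*$, then $F^2\le(1+F_{\rm G}^2)/2$, and Eq.~\eqref{eq:R2F} holds.

Otherwise we use the purity, which obeys
\begin{equation}
\frac{d}{dt}\mathrm{Tr}\rho^2=-2\Gamma\norm{[x,\rho]}_2^2 ,
\end{equation}
where $\norm\cdot_2$ is the Hilbert--Schmidt norm.
Let $U=e^{ix/\sqrt v}$.
Comparing position kernels gives $\norm{[x,\rho]}_2\ge\sqrt v\,\norm{U\rho U^\dagger-\rho}_2$.
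For $\rho_{\rm G}$ the last norm equals $\sqrt{2-2/e}>1$.
For $\rho$ it therefore exceeds $1/2$ while $S\le S_*$.
The purity thus falls by at least $\Gamma S_*/2$ and never recovers.
Hence $F^2\le(\mathrm{Tr}\rho^2)^{1/2}\le1-\Gamma S_*/4$, which again gives Eq.~\eqref{eq:R2F}.

For the duration, let $E=\mean{p^2+x^2}/2+g\mean{x^4}/4$. Then
\begin{equation}
\dot E=\tfrac12(1+\zeta)\mean{xp+px}+\Gamma\le2E+\Gamma,
\end{equation}
so $\mean{x^2}\le3e^{2t}$ for $\Gamma\le1$.
For a small absolute $c$, the target has probability at most $1/16$ in $|x|\le x_1=c\max\{\ell,x_0\}$.
This follows from compactness for bounded $\lambda$, and from the two-lobe form for large $\lambda$.
Fidelity cannot decrease under a measurement of whether $|x|\le x_1$.
With Chebyshev's inequality this gives $F\le1/4+\sqrt3\,e^{\tf}/x_1$, which proves Eq.~\eqref{eq:R2t}.

\section{The optimal fidelity}
\label{app:sharp}

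\textit{Bounds on $J$.}
The trajectory $u=\mathrm{sech}\,t$ solves Eq.~\eqref{eq:u} with $\zeta=1-(2-\zf)u^2\in[-1,1]$, so $J\le1$.
For the lower bound take $t_{\rm w}\ge\pi/2$.
Before the first zero of $u$, the ratio $f=\dot u/u$ obeys $\dot f\le1-f^2$, so $\dot u\le u$.
If $u$ reaches $\sqrt3$ in this part of the window, then $\int u^2dt\ge\int u\dot u\,dt=1$.
Otherwise $\ddot u\ge-(1+3\zf)u$ there.
Sturm comparison then gives $u\ge\cos(\sqrt{1+3\zf}\,t)$ for a quarter period, and Eq.~\eqref{eq:J} follows.

\textit{Dephasing in a fixed window.}
Let $R^2=\dot u^2+u^2+\zf u^4/2$.
Equation~\eqref{eq:u} gives $R\dot R=(1+\zeta)u\dot u$, and hence
\begin{equation}
|\dot R|\le\min\{R,2|u|\}.
\label{eq:Rdot}
\end{equation}
Start the packets at the lobes of the target.
The equation $\ddot w=(\zeta-3\zf u^2)w$ does not contain $g$.
On a fixed window $[0,t_{\rm w}]$, both $u$ and $w$ are therefore bounded uniformly in $g$ and in the waveform, and Eq.~\eqref{eq:res} gives $\norm r=O(\sqrt g)$.
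Consider the trial operator
\begin{equation}
\tilde\rho=\frac12\sum_\pm\Big(\tran{\psi_\pm}{\psi_\pm}+\xi\tran{\psi_\pm}{\psi_\mp}\Big),\quad \xi=e^{-4\Gamma\int q^2dt}.
\label{eq:deph}
\end{equation}
The double commutator multiplies a position kernel by $(x-x')^2$.
Up to $O(|q||w|+|w|^2)$ in trace norm, it annihilates the diagonal terms and multiplies the others by $4q^2$.
Since $\Gamma=O(g)$, the integral in Eq.~\eqref{eq:duhamel} is $O(\sqrt g)$.
This holds in either direction of time.

\textit{Upper bound.}
By Eq.~\eqref{eq:R2t}, waveforms with $\tf<t_{\rm w}$ have $F<1/2$ for small $g$ and can be discarded.
For the others, evolve the target projector backward over the last interval of length $t_{\rm w}$ with the adjoint of Eq.~\eqref{eq:master}.
This gives an operator $O$ with $F^2=\mathrm{Tr}[O\rho(\tf-t_{\rm w})]\le\norm O$.

After complex conjugation, the adjoint equation is Eq.~\eqref{eq:master} with the reversed waveform.
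Thus the conjugate of $O$ is within $o(1)$ of Eq.~\eqref{eq:deph}.
The vectors $(\psi_+\pm\psi_-)/\sqrt2$ are orthogonal by parity, and their norms stay $1+o(1)$ because their residuals are small.
Therefore
\begin{equation}
F^2\le\frac{1+\xi}{2}+o(1)\le\frac{1+e^{-4\gamma J(t_{\rm w})}}{2}+o(1),
\end{equation}
uniformly in the waveform.
Let $g\to0$ and then $t_{\rm w}\to\infty$.

\textit{Attainability.}
Take a large integer $t_{\rm w}$ and a waveform with $\int_0^{t_{\rm w}}u^2dt\le J+1/t_{\rm w}$.
On some unit interval, $\int u^2dt\le\delta^2$, where $\delta^2=2/t_{\rm w}$.
By Eq.~\eqref{eq:Rdot}, $R$ varies there by at most $2\delta$.
Since $\zf u^2\le R$,
\begin{align}
\frac12\frac{d^2u^2}{dt^2}&=R^2-(1-\zeta)u^2-\frac32\zf u^4\nonumber\\
&\ge R^2-\Big(2+\frac32R\Big)u^2 .
\end{align}
Integrating against a fixed smooth bump function on that interval gives $R_{\min}^2\lesssim(1+R_{\max})\delta^2$.
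Hence $R\lesssim\delta$ there.

Cut the waveform in that interval and continue with $\zeta=-1$, which conserves $R$.
A turning point is reached within a time $\pi$, at some $|u|=s\lesssim\delta$, and $s>0$ by Eq.~\eqref{eq:Rdot}.
Exchanging the lobes if necessary, we take $u=s$.
We have obtained a $g$-independent segment that ends at rest and has $\int u^2dt\le J+C\delta^2$.

For small $\delta$, its end point satisfies Eq.~\eqref{eq:entry}, with constants that depend on the segment but not on $g$.
Appendix~\ref{app:amp} therefore applies with this segment in place of the first move.
The move that leaves $b_0=sx_0$ has exposure at most $Cs^2x_0^2$ with an absolute $C$.
By Eq.~\eqref{eq:expo} and Appendix~\ref{app:seed}, all other moves together have exposure $O(g^{-11/12})=o(x_0^2)$.

In forward time, the resonator thus enters the segment within $\epsilon+C\gamma\delta^2+o(1)$ of the pure trial cat.
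Equation~\eqref{eq:deph} then gives
\begin{equation}
F^2\ge\frac{1+e^{-4\gamma(J+C\delta^2)}}{2}-\epsilon-C\gamma\delta^2-o(1),
\end{equation}
with $\tf=O(L\ln L)$.
Since $\delta$ and $\epsilon$ are arbitrary, Result~3 follows.

\end{document}
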